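\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\cP{\mathcal P}
\def\cD{\mathcal D}
\def\cI{\mathcal I}
\def\sH{\mathsf H}
\def\ve{\varepsilon}
\def\om{\omega}
\def\wt{\widetilde}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Szeg\H o Asymptotics of Discrete Orthogonal Polynomials\\ with Oscillating and Random Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the strong asymptotics of polynomials of degree $n=cN+O(1)$, $0<c<1$, orthogonal on $N$ equally spaced nodes, when the weights may change irregularly from one node to the next. The equilibrium measure is assumed to have one band. Under a moment bound and a non-resonance condition, a formula of Szeg\H o's type holds everywhere off the band. Its Szeg\H o function belongs to an effective weight, which depends on the local pattern of the weights and also on the local density of zeros. The result covers the Hahn weight multiplied by periodic, quasi-periodic or ergodic random factors. The proof combines a cell problem, as in homogenization, with the duality between particles and holes.
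\end{abstract}

\section{Introduction}

The Hahn polynomials ${}_3F_2(-n,-x,n+\a+\b+1;-N+1,\a+1;1)$, $\a,\b>-1$, are orthogonal on $\{0,\dots,N-1\}$ with the weights
\begin{equation}\label{hahn}
 \frac{(\a+1)_k}{k!}\,\frac{(\b+1)_{N-1-k}}{(N-1-k)!}.
\end{equation}
More generally, place arbitrary positive weights $w_k$ at the \emph{nodes}
\[
 x_k:=\frac{k+1/2}{N},\qquad k=0,\dots,N-1,
\]
and let $\pi_n$ be the monic polynomials for which
\begin{equation}
 \sum_{k=0}^{N-1}\pi_n(x_k)\pi_m(x_k)w_k=\|\pi_n\|^2\delta_{n,m},\qquad n,m<N.
\end{equation}
All these quantities depend on $N$. We are interested in the limit $N\to\infty$ with $n/N\to c\in(0,1)$.

Rakhmanov \cite{Rak}, Dragnev and Saff \cite{DS} and Beckermann \cite{Beck} obtained $n$th root asymptotics in terms of a constrained equilibrium measure. At that level, bounded factors in the weights are invisible. Strong asymptotics were established by Baik, Kriecherbauer, McLaughlin and Miller \cite{BKMM} for weights that are samples of analytic functions. Lin and Wong \cite{LW} treated \eqref{hahn} with fixed $\a,\b$, and covered the plane with three explicit formulas. For continuous weights, in contrast, Szeg\H o's theorem \cite{Sz} needs no smoothness at all. Totik \cite{To} extended it to varying weights, and Denisov and Yattselev \cite{DY} allow the rough factor to depend on $n$, provided that its logarithm converges in $L^1$. Discrete measures with random weights were studied by Ding and Trogdon \cite{DT}, for degrees up to a small power of $N$.

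Our aim is a counterpart of Szeg\H o's theorem for discrete weights with no relation imposed between neighbouring values. The answer differs from the classical one, in which a rapidly varying factor is replaced by its geometric mean. We show that it must be replaced by the \emph{effective weight}
\[
 \hat h(x)=\exp F(\PP_x;\rho(x)).
\]
Here $\rho(x)\in(0,1)$ is the number of zeros per node near $x$, and $\PP_x$ is the statistical law of the pattern of weights near $x$. The function $F$ is a limit of logarithms of ratios of Toeplitz determinants. For a bounded ergodic pattern, $\exp F$ decreases from the arithmetic mean at density $0$ to the harmonic mean at density $1$. The geometric mean is recovered only by averaging $F$ over all densities.

For example, multiply \eqref{hahn} by two numbers alternately, and let $\mathcal A$ and $\mathcal H$ be their arithmetic and harmonic means. Then $\|\pi_n\|^2$ is asymptotically multiplied by
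\begin{equation}\label{two}
 \mathcal A^{1-v}\,\mathcal H^{v},\qquad v=\frac2\pi\arcsin\min\Big(1,\frac{c}{\sqrt{1-c^2}}\Big).
\end{equation}
The general result is Theorem \ref{main}. It concerns one band, and it gives neither a rate of convergence nor a pointwise formula on the band.

No Riemann--Hilbert problem is used. We construct trial polynomials for the given weights and for the dual weights of \cite{dBS,Bo}, and show that the two resulting upper bounds force each other to be sharp. Several ideas come from elsewhere. Our cell problem is a band-limited form of the prediction problem of Helson and Lowdenslager \cite{HL}, and its solution is used like a corrector in stochastic homogenization \cite{PV}. The discretization of potentials with zeros moved off the support follows Totik \cite{To}. Large weights are damped by a multiplier in the spirit of Beurling and Malliavin; see \cite{MNH}.

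Section 2 contains the assumptions and the dual problem, and Section 3 the definition of the effective weight. In Section 4 we approximate the exponential factor by polynomials, and in Section 5 we adapt these polynomials to the pattern of the weights. The main theorem is stated and proved in Section 6. Section 7 returns to the Hahn weight and shows that the non-resonance condition cannot be dropped.

\section{Preliminaries}

\subsection{The equilibrium measure}

Let $E=[a,b]\subset[0,1]$ be the \emph{band}, and put
\[
 \tau:=\frac{b-a}4,\qquad R(z):=(z-a)(z-b),\qquad d\om:=\frac{dx}{\pi\sqrt{|R(x)|}}\quad\text{on }E.
\]
We fix a function $\rho$ on $[0,1]$ with the following property.
\begin{itemize}
\item[(A1)] $\rho$ is continuous on $E$, $0<\rho<1$ on $(a,b)$, and $\int\log(\rho(1-\rho))\,d\om>-\infty$. Each of $[0,a)$ and $(b,1]$ is empty, \emph{void} ($\rho\equiv0$) or \emph{saturated} ($\rho\equiv1$).
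\end{itemize}
Let $V$ and $S$ be the void and saturated sets. Put
\[
 c:=\int_0^1\rho(t)\,dt,\qquad g(z):=\int_0^1\log(z-t)\rho(t)\,dt,\qquad \Im z\ge0 .
\]
Throughout, $n=cN+q$, where $q$ depends on $N$ and is bounded. Define $h_k>0$ by
\begin{equation}\label{hk}
 w_k=\frac{h_k}{N}\,e^{-2N\Re g(x_k)}.
\end{equation}
We assume that, for some $\delta>0$ and some integer $p\ge2$,
\begin{itemize}
\item[(A2)] $\displaystyle\frac1N\sum_{x_k\in E}\big(h_k^{\delta}+h_k^{-\delta}\big)$ is bounded;
\item[(A3)] $\displaystyle N\sum_{x_k\in V}\dist(x_k,E)^p\,h_k+N\sum_{x_k\in S}\dist(x_k,E)^p\,h_k^{-1}\to0$.
\end{itemize}

These conditions express that $\rho$ is the constrained equilibrium density. Indeed, suppose that $w_k=\xi_ke^{-NU(x_k)}$, up to a normalizing factor depending on $N$. The equilibrium conditions say that $\varphi=U-2\Re g-\text{const}$ vanishes on $E$, is positive on $V$ and is negative on $S$. With a suitable normalization, $h_k=\xi_ke^{-N\varphi(x_k)}$. Hence (A3) holds for large $p$ whenever $|\varphi|$ is bounded below by a multiple of a power of $\dist(x,E)$ and $\xi_k^{\pm1}$ is bounded by a power of $N$.

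For $z\notin E$, define $\zeta$ by
\[
 z=\frac{a+b}2+\tau(\zeta+\zeta^{-1}),\qquad|\zeta|<1,
\]
so that $\sqrt{R(z)}=\tau(\zeta^{-1}-\zeta)$. On the band, $x=x(\theta):=\frac{a+b}2+2\tau\cos\theta$ and $d\om=d\theta/\pi$, $0\le\theta\le\pi$. Write $x_k=x(\theta_k)$ for $x_k\in E$. The function $r(\theta):=\rho(x(\theta))|x'(\theta)|$ is even, periodic and continuous, and $\log r$ is integrable. With
\[
 \nu:=\int_E\rho(t)\,dt,\qquad\Phi(\zeta):=\int_{-\pi}^{\pi}\log(1-\zeta e^{-it})\,r(t)\,dt,
\]
we have
\begin{equation}\label{gPhi}
 g(z)=\int_S\log(z-t)\,dt+\nu\log(\tau/\zeta)+\Phi(\zeta).
\end{equation}

Let $\widehat S$ be the union of the intervals of length $1/N$ centred at the nodes in $S$, and set
\[
 S_N(z):=\prod_{x_k\in S}(z-x_k),\qquad B_N(z):=S_N(z)\exp\Big(-N\int_{\widehat S}\log(z-t)\,dt\Big).
\]
If $N|z-x_k|\ge1$, the node $x_k$ contributes $O(|N(z-x_k)|^{-2})$ to $\log B_N$. Otherwise it contributes a factor $O(N|z-x_k|)$ to $B_N$. Thus
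\begin{equation}\label{B}
 |B_N(z)|\le C\min\Big(1,\ N\min_{x_k\in S}|z-x_k|\Big),\qquad B_N(z)\to1\ \text{ if }N\dist(z,S)\to\infty .
\end{equation}

\subsection{The local law of the weights}

Let $T$ be the shift on the space of positive sequences $\xi=(\xi_k)_{k\in\mathbb Z}$. A \emph{local function} is a bounded continuous function of finitely many coordinates. Let $\mathbf h$ be the sequence equal to $h_k$ when $x_k\in E$, and to $1$ for all other integers $k$. A family $(\PP_x)_{x\in E}$ of $T$-invariant probability measures is the \emph{local law} of the weights if
\begin{equation}\label{law}
 \frac1N\sum_{x_k\in E}\chi(x_k)\,\phi(T^k\mathbf h)\longrightarrow\int_E\chi(x)\,\EE_x\phi\,dx
\end{equation}
for all continuous $\chi$ and all local $\phi$.

\emph{Every sequence of weights satisfying} (A2) \emph{has a subsequence with a local law.} Indeed, the measures $N^{-1}\sum\delta_{(x_k,T^k\mathbf h)}$ are tight. Any limit is $T$-invariant and has Lebesgue measure as its first marginal, so it can be disintegrated. By Fatou's lemma, $\mu(x):=\EE_x(\xi_0^\delta+\xi_0^{-\delta})\ge2$ is integrable. Hence $\log\mu\in L^3(dx)\subset L^1(\om)$.

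\subsection{The dual problem}

Let $\Pi(z):=\prod_k(z-x_k)$. By Lagrange interpolation, for every polynomial $f$ with $\deg f\le N-1$,
\begin{equation}\label{lag}
 \frac{f(z)}{\Pi(z)}=\sum_k\frac{f(x_k)}{\Pi'(x_k)(z-x_k)},\qquad
 \sum_k\frac{f(x_k)}{\Pi'(x_k)}=\text{coefficient of $z^{N-1}$ in }f .
\end{equation}
The \emph{dual} data are
\[
 w_k^*:=\frac1{w_k\Pi'(x_k)^2},\qquad\rho^*:=1-\rho,\qquad n^*:=N-1-n,\qquad q^*=-1-q .
\]
Stirling's formula, applied to $|\Pi'(x_k)|=k!\,(N-1-k)!/N^{N-1}$, shows that
\begin{equation}\label{hstar}
 h_k^*=\frac{\sigma_k}{4\pi^2h_k},
\end{equation}
where $\sigma_k$ is bounded above and below and tends to $1$ uniformly on compact subsets of $(0,1)$. Therefore the dual data satisfy (A1)--(A3), with $V$ and $S$ interchanged. Their local law is the image of $\PP_x$ under $\xi\mapsto1/(4\pi^2\xi)$.

\section{The Effective Weight}

For positive numbers $\xi_0,\dots,\xi_{L-1}$ and $0\le m<L$, let
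\begin{equation}\label{Hm}
 H_m(\xi):=\min_{c_1,\dots,c_m}\frac1L\sum_{k=0}^{L-1}\xi_k\Big|1+\sum_{j=1}^mc_je^{2\pi ijk/L}\Big|^2 .
\end{equation}
This quantity decreases with $m$ and increases with each $\xi_k$. It equals $\Delta_{m+1}/\Delta_m$, where $\Delta_m$ is the leading $m\times m$ minor of the circulant matrix with entries $L^{-1}\sum_k\xi_ke^{2\pi i(j-l)k/L}$. The eigenvalues of this matrix are the $\xi_k$. Consequently,
\begin{equation}\label{Hfacts}
 \prod_{m=0}^{L-1}H_m(\xi)=\prod_{k=0}^{L-1}\xi_k,\qquad H_m(\xi)H_{L-1-m}(1/\xi)=1,\qquad H_m(\xi)^\delta\le\frac1{m+1}\sum_{k=0}^{L-1}\xi_k^\delta .
\end{equation}
The second relation is Jacobi's identity for the minors of an inverse matrix. For the third, note that $H_m^{m+1}\le\Delta_{m+1}$ and that $\Delta_{m+1}$ is at most the product of the $m+1$ largest eigenvalues; then use the inequality of the means.

For a $T$-invariant law $\PP$, define
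\[
 F_L(\PP;t):=\EE\log H_{\lfloor tL\rfloor}(\xi_0,\dots,\xi_{L-1}),\qquad0<t<1.
\]
We shall identify the limit of $F_L$ through a problem on the probability space itself. Suppose first that $M^{-1}\le\xi_k\le M$ almost surely. Let $\cI$ be the $\sigma$-algebra of invariant sets. Let $\mathcal L_t\subset L^2(\PP)$ be the spectral subspace of the unitary operator $f\mapsto f\circ T$ for the open arc $\{e^{2\pi is}:0<s<t\}$. The \emph{cell problem} is to minimize $\EE\,\xi_0|1+f|^2$ over $f\in\mathcal L_t$. Denote its solution by $f_t$, and put
\[
 \sH_t:=\EE\big[\xi_0|1+f_t|^2\,\big|\,\cI\big].
\]
The space $\mathcal L_t$ is stable under multiplication by bounded invariant functions, so $f_t$ also minimizes the conditional expectation. Since $\EE[f|\cI]=0$ on $\mathcal L_t$, we have $M^{-1}\le\sH_t\le M$. By the spectral theorem and Poisson summation, the functions
\begin{equation}\label{filter}
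 f=\sum_{j\in\mathbb Z}\psi(-j)\,\phi\circ T^j
\end{equation}
are dense in $\mathcal L_t$. Here $\phi$ is local, and $\psi(y)=\int\hat\psi(s)e^{2\pi isy}ds$ with $\hat\psi\in C_c^\infty(0,t)$.

\begin{prop}\label{propF}
Let $\PP$ be $T$-invariant with $\mu:=\EE(\xi_0^\delta+\xi_0^{-\delta})<\infty$. As $L\to\infty$, $F_L(\PP;\cdot)$ converges in $L^1(0,1)$ to a nonincreasing function $F(\PP;\cdot)$ with the following properties.
\begin{itemize}
\item[\rm(i)] $\int_0^1F(\PP;t)\,dt=\EE\log\xi_0$. The function for the law of $1/\xi$ is $-F(\PP;1-t)$, and multiplying $\xi$ by a constant adds its logarithm to $F$.
\item[\rm(ii)] $-\delta^{-1}\log\dfrac{\mu}{1-t}\le F(\PP;t)\le\delta^{-1}\log\dfrac{\mu}{t}$.
\item[\rm(iii)] Let $\PP^M$ be the law of $\xi^M:=\max(\min(\xi,M),M^{-1})$. Then $F(\PP^M;\cdot)\to F(\PP;\cdot)$ in $L^1$ as $M\to\infty$.
\item[\rm(iv)] If $\log\xi_0$ is bounded, then $F(\PP;t)=\EE\log\sH_t$ for almost every $t$.
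\end{itemize}
\end{prop}

\begin{proof}
Assume first that $\log\xi_0$ is bounded, and put $\widehat F(t):=\EE\log\sH_t$. Given $f$ of the form \eqref{filter}, the sequence
\[
 k\mapsto\sum_{j=0}^{L-1}\sum_{l\in\mathbb Z}\psi(k-j+lL)\,\phi(T^j\xi)
\]
is a combination of the exponentials allowed in \eqref{Hm} for $m=\lfloor tL\rfloor$. It differs from $f(T^k\xi)$ by $o(1)$ in mean square over $0\le k<L$. The ergodic theorem gives
\[
 \limsup_L F_L(\PP;t)\le\EE\log\EE[\xi_0|1+f|^2|\cI].
\]
Letting $f\to f_t$, we obtain $\limsup F_L\le\widehat F$. Since $\int F_L=\EE\log\xi_0$ by \eqref{Hfacts}, it follows that $\int\widehat F\ge\EE\log\xi_0$. In the same way, $\int\widehat F^*\ge-\EE\log\xi_0$, where the star refers to the weight $1/\xi_0$.

By minimality, $\xi_0(1+f_t)$ is orthogonal to $\mathcal L_t$, and its conditional expectation is $\sH_t$. Suppose that $e^{2\pi it}$ is not an eigenvalue of the shift; this excludes countably many $t$. Then
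\[
 \xi_0(1+f_t)=\sH_t\,(1+\overline{f^*})\qquad\text{with }f^*\in\mathcal L_{1-t}.
\]
Therefore $\sH^*_{1-t}\le\EE[\xi_0^{-1}|1+f^*|^2|\cI]=1/\sH_t$, and $\int\widehat F+\int\widehat F^*\le0$. Thus $\int\widehat F=\EE\log\xi_0=\int F_L$. Together with $\limsup F_L\le\widehat F$, this shows that $F_L\to\widehat F$ in $L^1$.

For general $\PP$, compare both $\xi$ and $\xi^M$ with their maximum. As in \cite{CT}, monotonicity and the first identity in \eqref{Hfacts} yield
\[
 \|F_L(\PP;\cdot)-F_L(\PP^M;\cdot)\|_{L^1}\le\EE|\log\xi_0-\log\xi_0^M|.
\]
This proves the convergence and (iii). Parts (i) and (ii) follow from \eqref{Hfacts} and Jensen's inequality.
\end{proof}

If $\log\xi_0$ is bounded, then $f_t\to0$ as $t\to0$, because the spaces $\mathcal L_t$ decrease to $\{0\}$. When $\PP$ is also ergodic, (i) and (iv) give
\[
 e^{F(\PP;0+)}=\EE\,\xi_0,\qquad e^{F(\PP;1-)}=1/\EE\,\xi_0^{-1}.
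\]

Our last assumption is a \emph{non-resonance condition}.
\begin{itemize}
\item[(A4)] The weights have a local law, and for almost every $x\in E$ the monotone function $F(\PP_x;\cdot)$ has no jump at $\rho(x)$.
\end{itemize}
The \emph{effective weight} is then
\begin{equation}\label{heff}
 \hat h(x):=\exp F(\PP_x;\rho(x)),\qquad x\in E .
\end{equation}
By (A1) and Proposition \ref{propF}(ii), $\log\hat h\in L^1(\om)$. By \eqref{hstar} and part (i), the dual data also satisfy (A4), and
\begin{equation}\label{heffstar}
 \hat h^*=1/(4\pi^2\hat h).
\end{equation}

\section{The Auxiliary Polynomials}

In this section we approximate powers of $e^{N\Phi}$ by polynomials which are, in addition, small at the nodes carrying large weights.

A function on the disc is regarded as a periodic function of $(\theta,y)$, where $\zeta=e^{i\theta-y}$. Let $\cP_y(\theta)=y/(\pi(\theta^2+y^2))$ be the Poisson kernel of the half-plane. For a harmonic function $u$, let $\langle u\rangle$ be its mean over a period, and let $u_{\rm n}(\theta):=-\partial_yu(\theta,0)$. The potential of a periodic density $\lambda$ is
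\[
 U_\lambda(\theta,y):=\int_{-\pi}^\pi\log|1-e^{i(\theta-t)-y}|\,\lambda(t)\,dt .
\]
Thus $U_r=\Re\Phi$. Fourier expansion shows that
\begin{equation}\label{pot}
 U_1=0,\qquad U_{u_{\rm n}/\pi}=\langle u\rangle-u,\qquad\partial_yU_r=\pi(\cP_y*r-\langle r\rangle).
\end{equation}

\begin{lemma}\label{aux}
Assume {\rm(A1)} and {\rm(A2)}. Let $0<\sigma\le1$ and $\ve>0$, and let $m=\sigma\nu N+O(1)$ be an integer. There is a constant $M$ with the following property. For all large $N$ there is a real polynomial $O$ of degree $2m$, with $O(0)=1$ and no zeros in $|\zeta|\le1$, such that $u(\theta):=\log|Oe^{-\sigma N\Phi}|(e^{i\theta})$ satisfies
\begin{equation}\label{auxb}
 u\le\ve,\qquad\langle|u|\rangle\le2\ve,\qquad u(\theta_k)\le\ve-\tfrac12\log^+(h_k/M).
\end{equation}
\end{lemma}

\begin{proof}
Replacing $r$ by $\sigma r$, we may take $\sigma=1$. The second inequality follows from the first, since $\langle u\rangle=0$. Let $C_0\ge1$ be the absolute constant in \eqref{err} below, and put $\gamma:=C_0+4/\delta$ and $\kappa:=1/\gamma$. Two more constants $Y\ge A\ge1$ will be chosen at the end.

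\medskip\noindent\emph{Step 1. The multiplier.}
Call an interval $J\subset\mathbb R$ \emph{light} if $N\int_Jr\le2$. The lengths of light intervals tend to zero uniformly as $N\to\infty$. Let $W_y$ be the set of points at distance less than $y$ from a light interval of length $\kappa y$, or from a point $\pm\theta_k+2\pi j$ with $h_k^\delta>(Ny)^2$. Define the nonnegative, even, periodic harmonic function
\[
 \Omega(\theta,y'):=\int_{A/N}^\infty(\cP_{y+y'}*1_{W_y})(\theta)\,\frac{dy}y .
\]

On at least half of a light interval of length $\kappa y$ we have $r\le4/(\kappa Ny)$. Take a maximal disjoint family of such intervals on the circle, and use (A2) for the points $\theta_k$. We find that
\[
 |W_y\cap[-\pi,\pi]|\le\frac{10}\kappa\Big|\Big\{|\theta|\le\pi:\ r(\theta)\le\frac4{\kappa Ny}\Big\}\Big|+\frac C{Ny}.
\]
Hence
\begin{equation}\label{cost}
 \langle\Omega\rangle\le\frac{10}\kappa\Big\langle\log^+\frac4{\kappa Ar}\Big\rangle+\frac CA ,
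\end{equation}
which tends to zero as $A\to\infty$, uniformly in $N$.

The kernel $\partial_y\cP_y$ has integral zero. It is negative exactly on $(-y,y)$, where its integral is $-1/(\pi y)$. Thus $|(\partial_y\cP_y)*1_{W_y}|\le1/(\pi y)$, and this convolution is nonpositive at $\theta$ if $(\theta-y,\theta+y)\subset W_y$. The inclusion holds when $\theta$ lies in a light interval $J$ and $y\le|J|/\kappa$. It follows that $\Omega_{\rm n}$ is bounded for each $N$, and that
\begin{equation}\label{normal}
 \Omega_{\rm n}\ge-\frac{\kappa}{\pi|J|}\qquad\text{on every light interval }J .
\end{equation}

Finally, for $Y/N\le y<h_k^{\delta/2}/N$ we have $(\cP_{y+Y/N}*1_{W_y})(\theta_k)\ge\frac2\pi\arctan\frac12>\frac14$. Therefore
\begin{equation}\label{peak}
 \Omega(\theta_k,Y/N)\ge\frac\delta8\log^+\frac{h_k}M,\qquad M:=Y^{2/\delta}.
\end{equation}

\medskip\noindent\emph{Step 2. Discretization.}
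Let $\wt r$ be an even trigonometric polynomial, independent of $N$ and extended harmonically. Consider the signed density
\[
 \lambda:=Nr+\frac{m-\nu N}\pi+\frac1\pi(\gamma\Omega+\pi Y\wt r\,)_{\rm n},
\]
whose integral over $[0,\pi]$ is $m$. Divide $[0,\pi]$ into $m$ intervals $J$, called cells, with $\int_J\lambda=1$. Extend this partition evenly and periodically.

By \eqref{normal}, for large $N$ the negative part of $\lambda-Nr$ has mass at most $1/4$ on any light interval. An interval with $N\int r=X>2$ is a union of at most $X/2+1$ light intervals, so it has $\lambda$-mass greater than $3/2$. Hence every cell is light, and $\int_J|\lambda|\le3/2$. In particular, the barycentre $t_J:=\int_Jt\lambda(t)\,dt$ lies within $\frac34|J|$ of the midpoint of $J$. Set
\[
 O(\zeta):=\prod_{J\subset[0,\pi]}(1-e^{-Y/N+it_J}\zeta)(1-e^{-Y/N-it_J}\zeta).
\]
With $v=\theta+iY/N$, the product formula for the sine gives
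\[
 \log|O(e^{i\theta})|=U_\lambda(\theta,Y/N)+\sum_{J\subset\mathbb R}e_J,\qquad e_J:=\log|v-t_J|-\int_J\log|v-t|\,\lambda(t)\,dt .
\]
We claim that, with an absolute constant $C$,
\begin{equation}\label{eJ}
 e_J\le C\int_J\frac{|J|\,dt}{|v-t|(|v-t|+|J|)}=C\int_J\int_0^{|J|}\frac{dy\,dt}{(|v-t|+y)^2}.
\end{equation}
Let $d=\dist(v,J)$. If $d\ge2|J|$, then $e_J=O(|J|^2/d^2)$ by Taylor's formula, because the terms of order zero and one cancel. If $d<2|J|$, then $e_J\le C+C\log^+(|J|/d)$, while the middle integral is at least $\frac14\log(1+|J|/(2d))$. This proves the claim.

Since cells are light, $J\subset W_y$ for $y\le|J|$. Summing \eqref{eJ}, we obtain
\begin{equation}\label{err}
 \sum_Je_J\le C_0\int_0^\infty(\cP_{y+Y/N}*1_{W_y})(\theta)\frac{dy}{y+Y/N}\le C_0\log\Big(1+\frac AY\Big)+C_0\,\Omega(\theta,Y/N).
\end{equation}

\medskip\noindent\emph{Step 3. Choice of the constants.}
By \eqref{pot} and the continuity of $r$, the difference $NU_r(\theta,Y/N)-NU_r(\theta,0)$ tends uniformly to $\pi Y(r(\theta)-\langle r\rangle)$. Combining this with \eqref{pot} and \eqref{err} gives
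\[
 u(\theta)\le\gamma\langle\Omega\rangle+C_0\log\Big(1+\frac AY\Big)+2\pi Y\|r-\wt r\|_\infty+o(1)-\frac4\delta\,\Omega(\theta,Y/N).
\]
Using \eqref{cost}, choose $A$, then $Y$, and then $\wt r$, so that each of the first three terms is at most $\ve/4$. The lemma now follows from \eqref{peak}.
\end{proof}

\section{Construction of the Approximants}

The next proposition is the step at which the effective weight appears.

\begin{prop}\label{trial}
Assume {\rm(A1)}, {\rm(A2)} and {\rm(A4)}, and let $m=\nu N+O(1)$ be an integer. Let $s$ be continuous on $E$ and positive on $(a,b)$, with $\log s\in L^1(\om)$. Let $s_k\ge0$ satisfy $\max_{x_k\in E}|s_k-s(x_k)|\to0$. Let $\cD$ be the outer function in the disc with $\cD(0)>0$ and
\[
 |\cD(e^{i\theta})|^2=\hat h(x)s(x)|x'(\theta)|,\qquad x=x(\theta).
\]
Then there are real polynomials $O$ of degree less than $2m$, with $O(0)=1$, such that, with $O^\sharp(\zeta):=\zeta^{2m}O(1/\zeta)$,
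\begin{itemize}
\item[\rm(a)] $\displaystyle\limsup_{N\to\infty}\frac1N\sum_{x_k\in E}|Oe^{-N\Phi}|^2(e^{i\theta_k})\,s_kh_k\le\pi\cD(0)^2$;
\item[\rm(b)] $|Oe^{-N\Phi}|\le N$ and $|O^\sharp e^{-N\Phi}|\le N$ in $|\zeta|\le1$, for large $N$;
\item[\rm(c)] $Oe^{-N\Phi}\to\cD(0)/\cD$ and $O^\sharp e^{-N\Phi}\to0$ locally uniformly in $|\zeta|<1$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $r_0<1$ and a small $\ve>0$. By a diagonal argument, it suffices to obtain (b), together with (a) and (c) up to errors $O(\ve)$, the latter in $|\zeta|\le r_0$. The constants in $O(\ve)$ depend only on $r_0$ and on the data. The constants $C$ may depend on choices already made, but not on $N$.

\medskip\noindent\emph{Step 1. Removal of the large weights.}
The functions $F(\PP_x^M;\cdot)$ are monotone. By (A4) and Proposition \ref{propF}(iii), for almost every $x$ we therefore have $F(\PP_x^M;t)\to\log\hat h(x)$ as $M\to\infty$ and $t\to\rho(x)$ jointly. For $\rho/2\le t\le\rho$, part (ii) of that proposition provides a majorant in $L^1(\om)$. Hence there is $\eta\in(0,1/4)$ such that, for all large $M$,
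\begin{equation}\label{close}
 \int\big|F(\PP_x^M;t(x))-\log\hat h(x)\big|\,d\om\le\ve\qquad\text{whenever }(1-2\eta)\rho\le t\le\rho .
\end{equation}
Apply Lemma \ref{aux} with $\sigma=\eta$ and $m_1=\lfloor\eta\nu N\rfloor$. Call the resulting polynomial $O_1$, and enlarge $M$ so that \eqref{close} holds. Then
\begin{equation}\label{O1}
 |O_1e^{-\eta N\Phi}|^2(e^{i\theta_k})\,h_k\le e^{2\ve}h_k^M,
\end{equation}
where $h_k^M$ is the truncation of $h_k$ to $[M^{-1},M]$. The sequence $\mathbf h^M$ has the local law $\PP_x^M$.

\medskip\noindent\emph{Step 2. The cell problems.}
Choose a compact interval $E'\subset(a,b)$ so large that
\[
 M\,|E\setminus E'|\max s\le\ve,\qquad\int_{E\setminus E'}\big|\log(\hat hs|x'|)\big|\,d\om\le\ve .
\]
Divide $E'$ into finitely many intervals $I_i$ of length at most $\ve/M$. Make them so short that there is an open interval of numbers $t_i$ with $(1-2\eta)\rho<t_i<(1-\eta)\rho$ on $I_i$. Let $\PP_i$ be the average of $\PP_x^M$ over $I_i$ with respect to $\om$. Since $F_L$ is linear in the law, Proposition \ref{propF}(iv) allows us to choose $t_i$ so that the cell problem for $\PP_i$ satisfies
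\begin{equation}\label{aff}
 \om(I_i)\,\EE_i\log\sH_{t_i}=\int_{I_i}F(\PP_x^M;t_i)\,d\om .
\end{equation}

We have $\EE_i\big[\xi_0|1+f_{t_i}|^2/\sH_{t_i}\big]=1$. Approximate $f_{t_i}$ in $L^2$ by a function $f_i$ of the form \eqref{filter}, built from $\psi_i$ and $\phi_i$. Then approximate $-\log\sH_{t_i}$ in $L^1$ by a local function $A_i$ with $|A_i|\le\log M$. Since $\sH_{t_i}$ is invariant, any convex combination $\bar A_i$ of shifts of $A_i$ is an equally good approximation. We can therefore arrange that, for all such combinations,
\begin{equation}\label{cell}
 \EE_i\big[e^{\bar A_i}\xi_0|1+f_i|^2\big]\le1+\ve,\qquad|\EE_iA_i+\EE_i\log\sH_{t_i}|\le\ve .
\end{equation}

\medskip\noindent\emph{Step 3. A trial function on the circle.}
Fix a smooth, compactly supported $\varrho\ge0$ with $\sum_j\varrho(y-j)=1$. For an integer $L$ and $y=Nx-\frac12$, put
\[
 \mathsf f_i(x):=\sum_j\psi_i(y-j)\,\phi_i(T^j\mathbf h^M),\qquad
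 \mathsf A_i(x):=\frac1L\sum_j\varrho\Big(\frac{y-j}L\Big)A_i(T^j\mathbf h^M).
\]
At $x=x_k$ these functions take the values $f_i(T^k\mathbf h^M)$ and $\bar A_i(T^k\mathbf h^M)$, for a convex combination $\bar A_i$ depending on $L$. Let $0\le\chi_i\le1$ be smooth and supported inside $I_i$. We also fix a smooth function $\wt s>0$ with $|\log(\wt s/s)|\le\ve$ on $E'$. Let $G$ be the outer function with $G(0)>0$ and
\[
 \log|G(e^{i\theta})|^2=\sum_i\chi_i(x)\big[\mathsf A_i(x)-\log(\wt s(x)|x'(\theta)|)\big],\qquad x=x(\theta).
\]
Define
\[
 Z(\theta):=G(e^{i\theta})\Big[1+\sum_i\chi_i(x)\overline{\mathsf f_i(x)}\Big]\quad(0\le\theta\le\pi),\qquad Z(-\theta):=\overline{Z(\theta)} .
\]
The bound on $|Z|$ does not depend on $N$, $L$ or the $\chi_i$. Take $\chi_i=1$ outside a sufficiently small part of $I_i$. Since $dx/|x'|=\pi\,d\om$, formulas \eqref{law} and \eqref{cell} give, for each fixed $L$,
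\begin{equation}\label{Znorm}
 \limsup_{N\to\infty}\frac1N\sum_{x_k\in E}|Z(\theta_k)|^2s_kh_k^M\le\pi+O(\ve).
\end{equation}
Let $L=L_N\to\infty$ so slowly that \eqref{Znorm} persists and $L=o(N)$.

By \eqref{law}, $\mathsf A_i$ converges weakly to $\EE_xA_i$, the expectation being taken under $\PP_x^M$. In $|\zeta|\le r_0$, the kernel that recovers $\log G$ from $\log|G|$ is bounded and varies by $O(\ve/M)$ on each $I_i$. Hence \eqref{cell}, \eqref{aff} and \eqref{close} yield, for large $N$,
\begin{equation}\label{GD}
 G(\zeta)\cD(\zeta)=1+O(\ve),\qquad|\zeta|\le r_0 .
\end{equation}

On the circle, $\log|G|$ is bounded and its second derivative is $O(N^2/L^2)$. So its derivative and the derivative of its conjugate function are $O(N/L)$. Consequently, uniformly in $\theta$,
\begin{equation}\label{slow}
 \partial_\theta G=o(N),\qquad\partial_\theta Z=O(N).
\end{equation}

\medskip\noindent\emph{Step 4. The frequencies of $Z$.}
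Let $\ell\ge1$ be a fixed integer, put $m_0:=m-m_1-\ell$, and let
\[
 \Theta_0(\theta):=\exp\big(2im_0\theta-2i(1-\eta)N\Im\Phi(e^{i\theta})\big).
\]
Since $\partial_\theta\Im\Phi=\nu-\pi r$, the phase of $\Theta_0$ has derivative $2\pi(1-\eta)Nr(\theta)+O(1)$. We claim that $Z-G$ is within $o(1)$ in $L^2$ of a function whose Fourier modes are all positive and tend to infinity with $N$. We also claim that $\overline{\Theta_0}Z$ is within $o(1)$ of a function with only negative modes.

Fix $\theta\in(0,\pi)$, and consider these functions at $\theta+u/N$ as functions of $u$. By \eqref{slow}, the first differs by $o(1)$, locally uniformly in $u$, from
\[
 G(e^{i\theta})\sum_i\chi_i(x)\,\overline{\mathsf f_i\big(x-|x'(\theta)|u/N\big)} .
\]
This is a bounded function whose frequencies, in cycles per unit of $u$, lie in $|x'(\theta)|\operatorname{supp}\hat\psi_i$ when $x\in I_i$. They thus belong to a fixed compact subset of $(0,\infty)$. Choose a Schwartz function $K$ whose Fourier transform equals $1$ on that subset and has compact support in $(0,\infty)$. Convolution with $NK(N\,\cdot)$ then changes $Z-G$ by $o(1)$ at each $\theta$, and hence in $L^2$ by bounded convergence. Negative $\theta$ are covered by symmetry. This proves the first claim.

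Multiplication by $\overline{\Theta_0}$ lowers the local frequencies by $(1-\eta)\rho(x)|x'(\theta)|$. Because $t_i<(1-\eta)\rho$, they all become negative. They stay in a compact subset of $(-\infty,0)$ once we multiply by a smooth cutoff vanishing near $\theta=0$ and $\theta=\pi$. Such a cutoff can be chosen to have an arbitrarily small effect in $L^2$. The same convolution argument proves the second claim.

\medskip\noindent\emph{Step 5. Passage to a polynomial.}
Apply Lemma \ref{aux} with $\sigma=1-\eta$, the integer $m_0$, and a small $\ve_0\le\ve$ in place of $\ve$. Call the polynomial $O_0$. Then $\Theta(\zeta):=\zeta^{2m_0}O_0(1/\zeta)/O_0(\zeta)$ is a Blaschke product, and
\[
 H^2\ominus\Theta H^2=\{f/O_0:\ f\text{ is a polynomial},\ \deg f<2m_0\}.
\]
On the circle, $\Theta=\Theta_0e^{-2i\wt u}$, where $\wt u$ is the conjugate of the function $u$ in \eqref{auxb}. Kolmogorov's inequality $|\{|\wt u|>t\}|\le C\langle|u|\rangle/t$ shows that $\|\Theta-\Theta_0\|_2\to0$ as $\ve_0\to0$, uniformly in $N$.

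Let $\wt Z$ be the orthogonal projection of $Z$ onto $H^2\ominus\Theta H^2$. It has real Taylor coefficients. The difference $Z-\wt Z$ consists of the negative modes of $Z$ and of $\Theta$ times the nonnegative modes of $\overline\Theta Z$. By Step 4,
\begin{equation}\label{proj}
 \limsup_{N\to\infty}\|Z-\wt Z\|_2\to0\qquad\text{as }\ve_0\to0 .
\end{equation}
For a small fixed $y>0$, we finally set
\[
 O(\zeta):=O_1(\zeta)\,(O_0\wt Z)(e^{-y/N}\zeta)\big/\wt Z(0).
\]
This is a real polynomial of degree less than $2m-2\ell$, and $O(0)=1$. The remaining parameters are chosen in the order $y,\ell,\ve_0$.

By \eqref{pot}, the dilation by $e^{-y/N}$ changes $N\Re\Phi$ by $O(y)$ on the circle. It changes $N\Phi$ by $O(y)$ in $|\zeta|\le r_0$. By \eqref{slow},
\[
 |\cP_{y/N}*Z-Z|\le Cy\log(1/y).
\]
The points $\theta_k$ are separated by at least $1/(2\tau N)$, so $N^{-1}\sum_k\cP_{y/N}(\theta_k-t)\le C/y$, also after periodization. By the Cauchy--Schwarz inequality,
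\[
 \frac1N\sum_k\big|\cP_{y/N}*(Z-\wt Z)\big|^2(\theta_k)\le\frac Cy\,\|Z-\wt Z\|_2^2 .
\]
Thus, for small $y$ and then small $\ve_0$, estimate \eqref{Znorm} remains true with $Z(\theta_k)$ replaced by $\wt Z(e^{i\theta_k-y/N})$.

By Step 4, \eqref{proj} and \eqref{GD}, we also have $\wt Z\cD=1+O(\ve)$ in $|\zeta|\le r_0$. Together with \eqref{O1} and the bound $u\le\ve_0$ for $O_0$, this proves (a). The bound on $\langle|u|\rangle$ in \eqref{auxb} shows that $O_1e^{-\eta N\Phi}$ and $O_0e^{-(1-\eta)N\Phi}$ are $1+O(\ve)$ on compact subsets of the disc. This gives the first part of (c).

The $H^2$ norm of $Oe^{-N\Phi}$ is bounded independently of $N$, $\ell$ and $\ve_0$. The function $O^\sharp e^{-N\Phi}$ has the same modulus on the circle and is divisible by $\zeta^{2\ell}$. Taking $\ell$ large gives the second part of (c). Finally, $|\wt Z(e^{-y/N}\zeta)|\le C\sqrt{N/y}$ for $|\zeta|\le1$, and (b) follows from the maximum principle.
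\end{proof}

\section{Main Results}

Let $D$ be the Szeg\H o function of the effective weight \eqref{heff}, that is,
\[
 D(z):=\exp\Big(\frac{\sqrt{R(z)}}2\int_E\frac{\log\hat h(x)}{z-x}\,d\om(x)\Big),\qquad D(\infty)^2=\exp\int\log\hat h\,d\om .
\]
Put
\[
 \Psi(z):=\Big(\frac\tau\zeta\Big)^q\frac1{\sqrt{1-\zeta^2}}\,\frac{D(\infty)}{D(z)},\qquad\Im z\ge0,
\]
with the branches that are positive for $z>b$.

\begin{theorem}\label{main}
Assume {\rm(A1)--(A4)}, and let $n=cN+q$ with $q$ bounded. As $N\to\infty$,
\begin{equation}\label{norm}
 \|\pi_n\|^2=2\pi\tau^{2q+1}\exp\Big(\int_EF(\PP_x;\rho(x))\,d\om(x)\Big)\,[1+o(1)],
\end{equation}
and
\begin{equation}\label{ext}
 \pi_n(z)=e^{Ng(z)}\big[B_N(z)\Psi(z)+o(1)\big]
\end{equation}
uniformly on compact subsets of $\{\Im z\ge0\}\setminus E$, including the void and saturated regions. The coefficients in the recurrence $z\pi_n=\pi_{n+1}+b_n\pi_n+a_n^2\pi_{n-1}$ satisfy
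\begin{equation}\label{rec}
 a_n\to\frac{b-a}4,\qquad b_n\to\frac{a+b}2 .
\end{equation}
\end{theorem}

\begin{proof}
Write $\Lambda:=2\pi\tau^{2q+1}D(\infty)^2$, which is bounded above and below. By \eqref{heffstar}, the corresponding number for the dual problem is $\Lambda^*=1/\Lambda$.

\medskip\noindent\emph{Step 1. The trial polynomials.}
For $e\in\{a,b\}$, let $d_e/N$ be the signed length by which $\widehat S$ exceeds $S$ at the point $e$. Then $|d_e|\le1/2$, and $d_e=0$ if $e$ is not adjacent to $S$. It is enough to argue along subsequences, so we may assume that $q$, $d_a$ and $d_b$ converge, and likewise for the dual problem. We use the same letters for the limits. The integer $m:=n-\deg S_N$ equals $\nu N+q-d_a-d_b$. Set
\[
 s_k:=\Big|\frac{R(x_k)}{\tau^2}\Big|^pS_N(x_k)^2e^{-2N\int_S\log|x_k-t|dt},\qquad s(x):=\Big|\frac{R(x)}{\tau^2}\Big|^p|x-a|^{2d_a}|x-b|^{2d_b}.
\]
By \eqref{B}, $s_k-s(x_k)\to0$ uniformly on compact subsets of $(a,b)$. Near the endpoints, both are $O(|R(x_k)|^{p-1})$. Hence the convergence is uniform on $E$.

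Let $O$ be given by Proposition \ref{trial}, with $m-p$ in place of $m$, and let $\wt O:=(1-\zeta^2)^pO$. Since $\wt O(0)=1$ and $\deg\wt O<2m$, the expressions
\[
 Q(z):=\tau^m\big[\zeta^{-m}\wt O(\zeta)+\zeta^m\wt O(1/\zeta)\big],\qquad
 \wt Q(z):=\frac{\tau^m}{\sqrt{R(z)}}\big[\zeta^{-m}\wt O(\zeta)-\zeta^m\wt O(1/\zeta)\big]
\]
are monic real polynomials in $z$, of degrees $m$ and $m-1$. Put $P:=S_NQ$ and $\wt P:=S_N\wt Q$. We claim that
\begin{equation}\label{upper}
 \limsup_{N\to\infty}\frac1\Lambda\sum_k\big(P(x_k)^2+|R(x_k)|\wt P(x_k)^2\big)w_k\le2 .
\end{equation}

The nodes in $S$ contribute nothing. On $E$ we have $Q^2+|R|\wt Q^2=4\tau^{2m}|\wt O|^2$ and $|1-\zeta^2|^2=|R|/\tau^2$. By \eqref{hk}, \eqref{gPhi} and Proposition \ref{trial}(a), the nodes in $E$ contribute to the sum at most
\[
 4\tau^{2(q-d_a-d_b)}\pi\cD(0)^2+o(1)=2\Lambda+o(1).
\]
Here we have used $\int\log|x-e|\,d\om=\int\log|x'|\,d\om=\log\tau$. On $V$ we have $|1-\zeta^2|^2\le C\dist(x,E)$. By part (b) of the proposition and \eqref{B}, a node in $V$ contributes $O(N\dist(x_k,E)^ph_k)$. These terms add up to $o(1)$ by (A3), and \eqref{upper} follows.

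Next, $z-a=\tau(1+\zeta)^2/\zeta$ and $z-b=\tau(1-\zeta)^2/\zeta$. Therefore
\[
 \frac{\cD(\zeta)}{\cD(0)}=\frac{D(z)}{D(\infty)}(1-\zeta^2)^{p+1/2}(1+\zeta)^{2d_a}(1-\zeta)^{2d_b}.
\]
Away from $a$ and $b$, we also have
\[
 S_N(z)=B_N(z)\,e^{N\int_S\log(z-t)dt}(z-a)^{d_a}(z-b)^{d_b}[1+o(1)].
\]
Proposition \ref{trial}(c) and \eqref{gPhi} now give
\begin{equation}\label{Pext}
 P(z)=e^{Ng(z)}B_N(z)\Psi(z)[1+o(1)]
\end{equation}
uniformly on compact subsets of $\{\Im z\ge0\}\setminus E$.

\medskip\noindent\emph{Step 2. Duality.}
Construct $P^*$ and $\wt P^*$ in the same way for the dual data. Both $PP^*$ and $R\wt P\wt P^*$ are monic of degree $N-1$. Define four vectors in $\mathbb R^N$ by evaluating the following expressions at the nodes:
\[
 \mathbf u:=\frac{P\sqrt w}{\sqrt\Lambda},\qquad\mathbf u^*:=\frac{\sqrt\Lambda\,P^*}{\Pi'\sqrt w},\qquad
 \mathbf v:=\frac{\wt P\sqrt{|R|w}}{\sqrt\Lambda},\qquad\mathbf v^*:=\frac{\operatorname{sgn}(R)\sqrt{\Lambda|R|}\,\wt P^*}{\Pi'\sqrt w}.
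\]
By \eqref{lag}, $\mathbf u\cdot\mathbf u^*=\mathbf v\cdot\mathbf v^*=1$. By \eqref{upper} and its dual,
\[
 |\mathbf u-\mathbf u^*|^2+|\mathbf v-\mathbf v^*|^2=(|\mathbf u|^2+|\mathbf v|^2)+(|\mathbf u^*|^2+|\mathbf v^*|^2)-4\le o(1).
\]
Hence $|\mathbf u-\mathbf u^*|\to0$ and $|\mathbf u|\to1$.

By \eqref{lag} again, $\mathbf u^*$ is orthogonal to $f\sqrt w$ for every polynomial $f$ of degree less than $n$. The projection of $\mathbf u$ onto the space of these vectors is $(P-\pi_n)\sqrt{w/\Lambda}$. Therefore
\begin{equation}\label{diff}
 \|P-\pi_n\|\le\sqrt\Lambda\,|\mathbf u-\mathbf u^*|\to0,
\end{equation}
and \eqref{norm} follows.

\medskip\noindent\emph{Step 3. The formula off the band.}
Apply the first identity in \eqref{lag} to $(\pi_n-P)P^*$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
 |\pi_n(z)-P(z)|\le\Big|\frac{\Pi(z)}{P^*(z)}\Big|\,\|\pi_n-P\|\Big(\sum_k\frac{P^*(x_k)^2w_k^*}{|z-x_k|^2}\Big)^{1/2}.
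\end{equation}
Let $z$ lie in a compact set disjoint from $E$. The factors belonging to the nodes in $V$ cancel in $\Pi/P^*$. The dual form of \eqref{Pext} then shows that
\[
 |\Pi(z)/P^*(z)|\le C|B_N(z)e^{Ng(z)}|.
\]

In the sum in \eqref{CS}, the nodes in $V$ drop out, since $P^*$ vanishes there. The nodes in a small fixed neighbourhood of $E$ contribute $O(1)$. The remaining nodes lie in $S$, and for them $P^*(x_k)^2w_k^*\le C/(Nh_k)$, by the dual form of \eqref{Pext} and by \eqref{hstar}. According to (A3), they contribute $o(1)\,(N\min_{x_k\in S}|z-x_k|)^{-2}$. In view of \eqref{B} and \eqref{diff}, the right-hand side of \eqref{CS} is $o(|e^{Ng(z)}|)$. With \eqref{Pext}, this proves \eqref{ext}.

Finally, apply \eqref{norm} and \eqref{ext} to the degrees $n-1$, $n$ and $n+1$. We obtain $a_n^2=\|\pi_n\|^2/\|\pi_{n-1}\|^2\to\tau^2$, and $\pi_{n\pm1}/\pi_n\to(\tau/\zeta)^{\pm1}$ for $\Im z>0$. The recurrence relation then gives the limit of $b_n$.
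\end{proof}

\section{Special Cases}

For the Hahn weight \eqref{hahn}, the intervals $[0,a)$ and $(b,1]$ are saturated, and
\begin{equation}\label{rhoH}
 a,b=\frac{1\mp\sqrt{1-c^2}}2,\qquad\rho(x)=\frac2\pi\arcsin\frac c{2\sqrt{x-x^2}}\quad(x\in E);
\end{equation}
see \cite[Section 2]{LW}, where the density is normalized as $\rho/c$. By \cite[Sections 4 and 6]{LW}, $\Re g$ is constant on $E$, and on $S$ it exceeds this constant by at least a multiple of $\dist(x,E)^{3/2}$. After division by a factor depending only on $N$, $\a$ and $\b$, the weights \eqref{hahn} are asymptotic to $x_k^\a(1-x_k)^\b$ on $E$. They lie between two powers of $N$ at all nodes.

Thus Theorem \ref{main} applies with $\hat h(x)=x^\a(1-x)^\b$. In this case $\Psi$, for $q=0$, is the function $m(z)$ of \cite{LW}, and \eqref{ext} corresponds to the first formula of their Theorem 7.1, with a weaker error term. We now multiply \eqref{hahn} by factors $\xi_k$, and denote the resulting polynomials by $\pi_n^\xi$.

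\begin{cor}\label{erg}
Let $(\xi_k)$ be a positive stationary ergodic sequence with law $\PP$, and suppose that $\EE(\xi_0^\delta+\xi_0^{-\delta})<\infty$ for some $\delta>0$. Almost surely, for every $c\in(0,1)$, Theorem \ref{main} applies to the normalized weights with
\[
 \hat h(x)=x^\a(1-x)^\b\exp F(\PP;\rho(x)).
\]
In particular, for $n=cN+O(1)$,
\begin{equation}\label{ratio}
 \frac{\|\pi_n^\xi\|^2}{\|\pi_n^1\|^2}\to\exp\int_EF(\PP;\rho(x))\,d\om(x).
\end{equation}
\end{cor}

\begin{proof}
The ergodic theorem gives (A2) and the local law. It also gives $\xi_k^{\pm1}=O(N^{1/\delta})$ for $0\le k<N$, and hence (A3). The function $F(\PP;\cdot)$ has at most countably many jumps, and the density \eqref{rhoH} takes each value at most twice. So (A4) holds.
\end{proof}

For example, run the Lanczos algorithm on the matrix $\operatorname{diag}(x_k)$, starting from a Gaussian vector. Its output is the Jacobi matrix for $\a=\b=0$ with independent $\chi^2$ factors $\xi_k$, and any $\delta<1/2$ is admissible. At step $n=cN+O(1)$, the off-diagonal and diagonal entries tend almost surely to $\frac14\sqrt{1-c^2}$ and $\frac12$. The random start leaves its trace in the product of the squares of the first $n$ off-diagonal entries, which acquires the deterministic factor \eqref{ratio}.

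Stationarity is not needed if one passes to a subsequence.

\begin{cor}
Let $\xi_{N,k}$ be any positive numbers for which $N^{-1}\sum_k(\xi_{N,k}^\delta+\xi_{N,k}^{-\delta})$ is bounded. Every sequence of values of $N$ has a subsequence along which Theorem \ref{main} applies to the Hahn weight multiplied by $\xi_{N,k}$, for all $c\in(0,1)$ outside a countable set.
\end{cor}

\begin{proof}
Conditions (A2) and (A3) hold as before. Choose a subsequence along which the $\xi_{N,k}$ have a local law $\PP_x$ on $[0,1]$. Write $\rho_c$ for \eqref{rhoH}. Let $X_{c,j}$ be the set of $x$ in the band such that $\mu(x)\le j$, $1/j<\rho_c(x)<1-1/j$, and $F(\PP_x;\cdot)$ jumps by more than $1/j$ at $\rho_c(x)$. The value $\rho_c(x)$ increases strictly with $c$. By Proposition \ref{propF}(ii), each $x$ therefore belongs to $X_{c,j}$ for at most $C(j)$ values of $c$. Hence $\sum_c|X_{c,j}|\le C(j)$, and (A4) fails for at most countably many $c$.
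\end{proof}

If $\xi$ has period $d$, the effective weight is elementary. Take $L$ to be a multiple of $d$. The entries of the circulant matrix in Section 3 then vanish unless $L/d$ divides $j-l$, and so
\[
 \exp F(\PP;t)=H_{\lfloor td\rfloor}(\xi_0,\dots,\xi_{d-1}),\qquad td\notin\mathbb Z .
\]
Thus the Szeg\H o function is singular where $\rho$ crosses a multiple of $1/d$ at which $F$ jumps. For $d=2$, the value of $\exp F$ is the arithmetic mean $\mathcal A$ when $t<1/2$, and the harmonic mean $\mathcal H$ when $t>1/2$. By \eqref{rhoH}, $\rho(x(\theta))>1/2$ exactly when $\sin^2\theta<c^2/(1-c^2)$. Formula \eqref{ratio} then becomes \eqref{two}.

We close by showing that the absence of a jump in (A4) cannot be omitted. Let $N$ be even, and take
\[
 w_k=\binom{N-1}k\xi_k,
\]
where $\xi$ has period two and is not constant. After normalization, (A1)--(A3) hold with $E=[0,1]$ and $\rho\equiv1/2$. There is a local law, but $F$ jumps at $1/2$.

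We have $\sum_k(-1)^k\binom{N-1}kf(k)=0$ whenever $\deg f\le N-2$. Hence the factor $\xi$ multiplies $\|\pi_n\|^2$ by exactly $\mathcal A$ when $n\le N/2-1$. The dual weights are proportional to $\binom{N-1}k/\xi_k$, and $\|\pi_n\|\,\|\pi^*_{N-1-n}\|=1$ by \cite[Theorem 1]{Bo}. Hence the factor is exactly $\mathcal H$ when $n\ge N/2$. It follows that $a_{N/2}^2\to\tau^2\mathcal H/\mathcal A\ne\tau^2$. So \eqref{rec} fails, and \eqref{norm} cannot h\mbox{old} with any choice of effective weight.

\end{document}
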